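\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[Centred K\"ahler-Einstein metrics]{Centred K\"ahler-Einstein metrics near a log terminal singularity: uniqueness and the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

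\begin{abstract}
We study K\"ahler-Einstein metrics of positive curvature on a strongly pseudoconvex neighborhood of an isolated log terminal singularity $(X,p)$. We require the volume form to be the Berezin measure of $p$, which allows the metric to branch along a divisor away from $p$. For every neighborhood and all smooth boundary data, the resulting Dirichlet problem with Einstein constant $\gamma>0$ is solvable if and only if $\gamma<\frac{n+1}{n}\hvol(X,p)^{1/n}$, and its solution is unique. At the threshold the solutions concentrate at $p$, and their limits are Green functions which compute the normalized volume.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix an isolated log terminal singularity $(X,p)$ of dimension $n\ge2$, a strongly pseudoconvex neighborhood $\Omega$ of $p$, a Ricci-flat adapted measure $\mu$, and $\phi\in\mathcal C^\infty(\partial\Omega)$. Guedj and Trusiani \cite{GT23} produce K\"ahler-Einstein metrics near $p$ from the equation
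\[
(MA)_\gamma\qquad (dd^c\f)^n=\frac{e^{-\gamma\f}\mu}{\int_\Omega e^{-\gamma\f}d\mu},\qquad \f_{|\partial\Omega}=\phi .
\]
Their aim is a local version of the theory of Fano varieties, in which
\begin{itemize}
\item solvability does not depend on $\Omega$ or $\phi$;
\item it is decided by an algebraic invariant of the singularity;
\item the solution is unique, at least for generic $\Omega$.
\end{itemize}
Their work, completed by Darvas and Zhang \cite{DZ26}, gives a sufficient condition: $(MA)_\gamma$ has a solution when
\[
\gamma<\gamma_*:=\frac{n+1}{n}\,\hvol(X,p)^{1/n},
\]
where $\hvol$ is the normalized volume of Li \cite{Li18}.

On a Fano variety, necessity and uniqueness come from the concavity of the Ding functional along geodesics \cite{Ber15,BBEGZ}. This uses that holomorphic functions are constant, which fails on $\Omega$. When $p$ is smooth, uniqueness results are available for small $\gamma$ \cite{LP25}, for circle-invariant solutions \cite{GKY13,BB22}, and in the ball \cite{DWZ26}. The difficulty is not only technical: on a planar annulus $(MA)_\gamma$ is solvable for every $\gamma$ \cite{CLMP92}, while on the disc it is not.

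\smallskip

We show that all three properties hold, on every domain, once the metric is \emph{centred at $p$}. The Einstein condition only says that $\log\big((dd^c\f)^n/e^{-\gamma\f}\mu\big)$ is pluriharmonic, and $(MA)_\gamma$ takes this function to be constant. We let the Bergman kernel choose it instead. Let $K_{\gamma\f}$ be the reproducing kernel at $p$ for the holomorphic functions in $L^2(e^{-\gamma\f}\mu)$, and consider
\[
(CMA)_\gamma\qquad (dd^c\f)^n=\frac{|K_{\gamma\f}|^2}{K_{\gamma\f}(p)}\,e^{-\gamma\f}\mu,\qquad \f_{|\partial\Omega}=\phi .
\]
The right-hand side is a probability measure, the Berezin measure of $p$. It gives each bounded holomorphic function $h$ the mean value $h(p)$. A \emph{solution} is a plurisubharmonic (psh) function in $\mathcal C^0(\overline\Omega)$ satisfying the equation.

\begin{thmA}
Let $\Omega$ and $\phi$ be arbitrary and $\gamma>0$.
\begin{itemize}
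\item[(i)] $(CMA)_\gamma$ has a solution if and only if $\gamma<\gamma_*$.
\item[(ii)] The solution $\f_\gamma$ is unique.
\item[(iii)] The zero divisor $Z$ of $K_{\gamma\f_\gamma}$ does not contain $p$. The current $\omega=dd^c\f_\gamma$ is locally bounded on $\Omega\setminus\{p\}$, it is a smooth K\"ahler form off $Z\cup\{p\}$, and
\[
\Ric(\omega)=\gamma\omega-[Z].
\]
\end{itemize}
\end{thmA}

In particular $\omega$ is a smooth K\"ahler-Einstein metric on a punctured neighborhood of $p$. After rescaling to Einstein constant $1$, the volumes of centred metrics fill exactly the interval $\big(0,(1+\frac1n)^n\hvol(X,p)\big)$. Its endpoint is Liu's bound for K\"ahler-Einstein Fano varieties \cite{Liu18}. Locally, this bound is therefore the only obstruction.

Theorem A attaches a canonical continuity path to $(\Omega,\phi,p)$. The next result describes how it ends.

\begin{thmB}
The path $\gamma\in(0,\gamma_*)\mapsto\f_\gamma\in\mathcal C^0(\overline\Omega)$ is continuous. As $\gamma\to\gamma_*$, the volume forms $(dd^c\f_\gamma)^n$ converge to the Dirac mass $\delta_p$, and every $L^1_{loc}$ cluster value $G$ of $\f_\gamma$ satisfies
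\[
(dd^cG)^n=\delta_p,\qquad \lct_p(G)^n=\hvol(X,p).
\]
\end{thmB}

Here $\lct_p(G)$ is the supremum of the $c$ for which $e^{-cG}$ is $\mu$-integrable near $p$. Thus $G$ is extremal in the singular Demailly inequality of \cite[Appendix]{GT23}.

The two equations agree when the kernel is constant. This gives sharp statements on $(MA)_\gamma$ itself.

\begin{corC}
At most one solution of $(MA)_\gamma$ satisfies $\int_\Omega h\,(dd^c\f)^n=h(p)$ for all holomorphic $h\in L^2(\mu)$, and none does if $\gamma\ge\gamma_*$.

Assume that a holomorphic circle action on $\overline\Omega$ preserves $p$, $\mu$ and $\phi$, and has only constant invariant holomorphic functions. Then $(MA)_\gamma$ has an invariant solution if and only if $\gamma<\gamma_*$, and this solution is unique.
\end{corC}

We do not settle uniqueness among all solutions of $(MA)_\gamma$. We do not claim that $Z$ is empty in general, and we do not identify $G$ with the Green function of the valuation minimizing the normalized volume.

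\smallskip

The starting point of the proof is due to Berman and Berndtsson \cite{BB22}. They observed that $1/K_{\gamma\f}(p)=\int e^{-\gamma\f}$ in circle-invariant situations, and applied Berndtsson's theorem \cite{Ber06}. We keep the kernel when there is no symmetry, and $(CMA)_\gamma$ is the Euler-Lagrange equation of the resulting functional. A branch divisor which is part of the unknown also appears for spherical metrics on compact Riemann surfaces \cite{LSX20}.

The main analytic difficulty is that the density is not known to be regular at the boundary, and may vanish there. In Section \ref{sec:est} we bound the kernel, then prove a Laplacian estimate which uses no derivative of the density. For earlier interior estimates, with regular densities, see \cite{BT76,Zho13}. Uniqueness (Section \ref{sec:uniq}) follows the principle of \cite{BM87,Ber15}: two solutions produce a holomorphic vector field. Here the boundary forces this field to vanish. Uniqueness in turn excludes the endpoint $\gamma_*$ (Section \ref{sec:ub}). Existence and Theorem B are proved in Section \ref{sec:cont}.

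\section{Preliminaries}

\subsection{The Dirichlet problem}

We work in the setting of \cite{GT23}, with $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\MA(u)=(dd^cu)^n$. The connected domain $\Omega=\{\rho<0\}$ is relatively compact in a Stein space $\Omega'\subset\C^N$, which is smooth away from $p=0$. The function $\rho>-1$ is smooth and strictly psh on $\Omega'$, and $d\rho\ne0$ on $\partial\Omega$. A multiple of $K_{\Omega'}$ is trivial, and $\mu$ is the associated Ricci-flat volume form. Its density with respect to the euclidean volume $dV_X$ lies in $L^s$ for some $s>1$. We fix a smooth psh extension $\phi_0$ of $\phi$ to $\Omega'$, and set
\[
\alpha=\hvol(X,p)^{1/n},\qquad a=\frac1{2n}.
\]

\begin{thm}[{\cite[Theorem A, Proposition 1.8]{GGZ23}}]\label{thm:ggz}
If $0\le g\in L^s(dV_X)$ with $s>1$, there is a unique psh $u\in\mathcal C^0(\overline\Omega)$ with $\MA(u)=g\,dV_X$ and $u_{|\partial\Omega}=\phi$. Every bounded psh $v$ with boundary values $\le\phi$ satisfies $\sup(v-u)\le C\|(v-u)_+\|_{L^1}^\tau$, where $C$ and $\tau\in(0,1)$ depend only on $s$ and a bound for $\|g\|_{L^s}$.
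\end{thm}

Hence, when $g$ ranges over a bounded subset of $L^s$, the solutions form a relatively compact subset of $\mathcal C^0(\overline\Omega)$ and depend continuously on $g\in L^1$. By H\"older's inequality this applies to measures $F\mu$ with $F$ bounded in $L^{1+\e}(\mu)$.

\subsection{Monge-Amp\`ere energy}

Let $\cH$ be the set of psh functions $u$ on $\Omega$ such that $|u-\phi_0|\le A|\rho|$ for some $A$. The upper bound is automatic for psh functions with boundary values $\phi$. A solution in Theorem \ref{thm:ggz} belongs to $\cH$ as soon as $g$ is bounded near $\partial\Omega$, by comparison with $\phi_0+A\rho$ on a collar.

Finitely many functions of $\cH$ extend to psh functions on $\Omega'$ which all equal $\phi_0+A\rho$ outside $\Omega$. So they have finite mass, and we can integrate by parts. The energy $E$, normalized by $E(\phi_0)=0$, satisfies the usual relations
\begin{gather}
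E(u)-E(w)=\frac1{n+1}\sum_{j=0}^n\int_\Omega(u-w)(dd^cu)^j\wedge(dd^cw)^{n-j},\label{eq:E}\\
\int_\Omega(u-w)\MA(w)-E(u)+E(w)\ge\frac{I(u,w)}{n+1},\label{eq:J}
\end{gather}
where $I(u,w)=\int_\Omega(u-w)(\MA(w)-\MA(u))$, and
\begin{equation}\label{eq:I}
I(u,w)\ge\sum_{j=0}^{n-1}\int_\Omega d(u-w)\wedge d^c(u-w)\wedge(dd^cu)^j\wedge(dd^cw)^{n-1-j}.
\end{equation}
It is concave, nondecreasing and continuous along decreasing sequences. It is therefore upper semicontinuous for the $L^1$ topology.

\subsection{Bergman kernels}

Let $\cO^2$ be the space of holomorphic functions in $L^2(\Omega,\mu)$. For a bounded weight $\Phi$, let $P_\Phi$ be the orthogonal projection of $L^2(e^{-\Phi}\mu)$ onto $\cO^2$. Let $K_\Phi\in\cO^2$ represent evaluation at $p$, and set $f_\Phi=K_\Phi/\sqrt{K_\Phi(p)}$. Then $\|f_\Phi\|_\Phi=1$,
\[
\langle h,f_\Phi\rangle_\Phi=\frac{h(p)}{f_\Phi(p)},\qquad
\frac1{K_\Phi(p)}=\min\big\{\|h\|_\Phi^2;\ h\in\cO^2,\ h(p)=1\big\}.
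\]
Since $K_\Phi=P_\Phi(e^{-w}K_{\Phi+w})$, we have in $L^2$
\begin{equation}\label{eq:var}
K_{\Phi+w}=K_\Phi+P_\Phi(wK_\Phi)+O(\|w\|_\infty^2).
\end{equation}

Let $\Omega^\circ$ be the complement in $\Omega$ of a proper analytic set containing $p$. It carries a complete K\"ahler metric, and its $L^2$ holomorphic functions extend to $\Omega$ by normality. If $dd^c\Phi\ge\theta$ for a K\"ahler form $\theta$ on $\Omega^\circ$, the H\"ormander-Demailly estimate \cite{Dem82} reads
\begin{equation}\label{eq:H}
\|u-P_\Phi u\|^2_\Phi\le\int_{\Omega^\circ}|\bar\partial u|_\theta^2\,e^{-\Phi}d\mu .
\end{equation}

We also use Berndtsson's theorem: \emph{if $\Phi_\zeta(x)$ is bounded and psh in $(x,\zeta)$, then $\log K_{\Phi_\zeta}(p)$ is subharmonic in $\zeta$.} This is proved in \cite{Ber06}, and in \cite{GZ15} on Stein manifolds. In our setting, apply it on the complement of a principal divisor through $p$, and let the base point tend to $p$.

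\subsection{Normalized volume}

We shall need the following results.

\begin{thm}\label{thm:known}
\begin{itemize}
\item[(a)] \cite[Theorem A]{GT23}, \cite[Theorem 1.6]{DZ26}. Let $u\in\mathcal C^0(\overline\Omega)$ be psh, with zero boundary values and finite mass. For $\gamma'<\gamma_*$,
\[
\frac1{\gamma'}\log\int_\Omega e^{-\gamma'u}d\mu\le\frac1{n+1}\int_\Omega(-u)\MA(u)+C_{\gamma'} .
\]
If the mass is at most $1$ and $q<\alpha$, then $\int_\Omega e^{-qu}d\mu\le C_q$.
\item[(b)] \cite[Theorem 1.1]{DZ26}. If psh functions $u_j$ converge to $u$ in $L^1_{loc}$ and $q<\lct_p(u)$, then $\int_Ue^{-qu_j}d\mu$ is bounded for large $j$, for some neighborhood $U$ of $p$.
\item[(c)] \cite[Appendix]{GT23}. For $u$ psh, $\lct_p(u)=\inf A_X(v)/v(u)$ over divisorial valuations $v$ centred at $p$. If $u$ is locally bounded off $p$, then $\lct_p(u)^n\,\MA(u)(\{p\})\ge\alpha^n$.
\item[(d)] \cite{Blum18,Cut13}. There is a valuation $v$ centred at $p$ with $A_X(v)=\alpha$ whose ideals $\fa_m=\{v\ge m\}$ satisfy $e(\fa_m)/m^n\to1$.
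\end{itemize}
\end{thm}

\section{A variational approach}

For $u\in\cH$ we set
\[
L_\gamma(u)=-\frac1\gamma\log K_{\gamma u}(p),\qquad D_\gamma=E+L_\gamma .
\]
For any bounded $u$, let $\nu_\gamma[u]=|f_{\gamma u}|^2e^{-\gamma u}\mu$. Equation $(CMA)_\gamma$ reads $\MA(\f)=\nu_\gamma[\f]$, and \eqref{eq:var} gives
\begin{equation}\label{eq:dL}
L_\gamma(u+w)=L_\gamma(u)-\int_\Omega w\,d\nu_\gamma[u]+O(\|w\|_\infty^2).
\end{equation}

We use the geodesics of \cite{BB22,GKY13,Ras17}. Given $\f_0,\f_1\in\cH$, let $S=\{1<|\zeta|<e\}$ and $t=\log|\zeta|$. Let $\Phi$ be the largest psh function on $\Omega\times S$ below $(1-t)\f_0+t\f_1$. It is rotation invariant, and we write $\f_t=\Phi(\cdot,\zeta)$.

\begin{prop}\label{prop:geod}
The path $\f_t$ lies in $\cH$, above every psh function which is below both $\f_0$ and $\f_1$. It is convex in $t$, and Lipschitz with constant $M=\|\f_1-\f_0\|_\infty$. Along it $E$ is affine and $D_\gamma$ is concave.
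\end{prop}

\begin{proof}
The first claims follow from the definition and the competitors $\f_0-Mt$ and $\f_1-M(1-t)$. Balayage gives $(dd^c\Phi)^{n+1}=0$ on $\Omega\times S$.

Extend $\Phi$ and $\Psi=\max(\f_0,\f_1)$ by $\phi_0+A\rho$ outside $\Omega$. Then $\Phi\le\Psi$, with equality outside $\Omega\times S$. On this contact set $(dd^c\Phi)^{n+1}\le(dd^c\Psi)^{n+1}=0$, as $\Psi$ does not depend on $\zeta$. Now $(n+1)dd^c_\zeta E(\f_t)$ is the push-forward of $(dd^c\Phi)^{n+1}$ to $S$, so $E(\f_t)$ is affine. Finally $L_\gamma(\f_t)$ is concave by Berndtsson's theorem.
\end{proof}

\begin{prop}\label{prop:max}
A solution $\f\in\cH$ of $(CMA)_\gamma$ maximizes $D_\gamma$ on $\cH$.
\end{prop}

\begin{proof}
Join $\f$ to $u\in\cH$ by a geodesic $\f_t$. By \eqref{eq:J} and \eqref{eq:dL},
\[
D_\gamma(\f_t)-D_\gamma(\f)\le\int_\Omega(\f_t-\f)\big(\MA(\f)-\nu_\gamma[\f]\big)+O(t^2)=O(t^2).
\]
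Concavity yields $D_\gamma(u)\le D_\gamma(\f)$.
\end{proof}

\section{A priori estimates}\label{sec:est}

\subsection{Estimates on the kernel}

In this subsection $\f$ is bounded and psh, $f=f_{\gamma\f}$ and $F=|f|^2e^{-\gamma\f}$. The first lemma uses the twisting argument of Berndtsson and Charpentier \cite{BC00}.

\begin{lem}\label{lem:int}
Set $\e=\frac1{2n+4}$. There is $C$, depending only on an upper bound for $\gamma\f$, such that
\[
\int_\Omega F|\rho|^{-1/2}d\mu\le C\int_\Omega e^{-\gamma\f}d\mu,\qquad
\int_\Omega F^{1+\e}d\mu\le C\Big(1+\int_\Omega e^{-(n+3)\gamma\f}d\mu\Big).
\]
\end{lem}

\begin{proof}
For $\delta>0$ the function $\p=-\frac12\log(\delta-\rho)$ is bounded and satisfies $|\bar\partial\p|^2_{dd^c\p}\le\frac12$. Take $\Phi=\gamma\f+\p$ and $u=fe^\p$, so that $\|u\|_\Phi^2=\int Fe^\p d\mu$. By \eqref{eq:H}, $\|u-P_\Phi u\|^2_\Phi\le\frac12\|u\|^2_\Phi$. Moreover $\langle h,u\rangle_\Phi=h(p)/f(p)$ for $h\in\cO^2$, that is, $P_\Phi u=K_\Phi/f(p)$. Hence
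\[
\int_\Omega Fe^\p d\mu\le\frac{2K_\Phi(p)}{K_{\gamma\f}(p)}\le C\int_\Omega e^{-\gamma\f}d\mu,
\]
because $\Phi$ is uniformly bounded above near $p$. Letting $\delta\to0$ gives the first estimate.

A point near $\partial\Omega$ is the centre of a polydisc of volume comparable to $|\rho|^{n+1}$, on which $\rho$ varies by a bounded factor. As $\int|f|^2d\mu\le C$, the mean value inequality and the maximum principle give $|f|^2\le C|\rho|^{-n-1}$ on $\Omega$. Where $e^{-\gamma\f}\le|\rho|^{-1}$, we get $F^{1+\e}\le CF|\rho|^{-1/2}$. Elsewhere $F\le Ce^{-(n+2)\gamma\f}$. The second estimate follows.
\end{proof}

\begin{lem}\label{lem:bdd}
If $|\f-\phi_0|\le A|\rho|^a$, then $f$ is bounded on $\Omega$ by a constant depending only on $A$ and $\gamma$.
\end{lem}

\begin{proof}
Fix $q\in\partial\Omega$. Choose a smooth strongly pseudoconvex domain $U=\{r<0\}\subset\Omega\setminus\{p\}$ in a chart, which coincides with $\Omega$ near $q$. Let $k$ be its Bergman kernel for the Lebesgue measure $\lambda$. It is smooth off the boundary diagonal \cite{Ker72}, and $|k|\le Cd^{-n-1}$ by \cite{Fef74}, where
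\[
d(\zeta,z)=|r(\zeta)|+|r(z)|+|\zeta-z|^2+|\langle\partial r(z),\zeta-z\rangle| .
\]
Write $e^{-\gamma\f}\mu=W\lambda$ on $U$. The assumption gives $|W(\zeta)-W(z)|\le Cd(\zeta,z)^a$.

Let $\chi$ be a cut-off function equal to $1$ near $q$, supported where $U$ and $\Omega$ agree. For $z$ close to $q$, the form $\bar\partial(\chi k(\cdot,z))$ is uniformly bounded. By \eqref{eq:H} with weight $\rho$, there is $u_z$ of bounded $L^2$ norm such that $h_z=\chi k(\cdot,z)-u_z\in\cO^2$. Since $u_z$ is holomorphic on a fixed neighborhood of $p$, the values $h_z(p)$ are bounded. So is $\langle h_z,f\rangle_{\gamma\f}=h_z(p)/f(p)$, and therefore
\[
\Big|\int_U\chi\, k(\cdot,z)\bar f\,Wd\lambda\Big|\le C .
\]
On the other hand $\overline{f(z)}=\int_Uk(\cdot,z)\bar f\,d\lambda$, and $(1-\chi)k(\cdot,z)$ is bounded. Multiplying by $W(z)$ and subtracting, we obtain
\[
|f(z)|\le C+C\int_Ud(\zeta,z)^{a-n-1}|f(\zeta)|\,d\lambda(\zeta).
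\]
The sets $\{d<\delta\}$ have volume $O(\delta^{n+1})$. Thus $d^{a-n-1}$ is uniformly bounded in $L^s$ in each variable, for some $s>1$. We cover $\partial\Omega$ by finitely many such charts. Young's inequality shows that an $L^m$ bound for $f$ on $\Omega$ implies an $L^{m'}$ bound, with $1/m'=\max(1/m-1+1/s,0)$. Starting from $m=2$, we reach $L^\infty$ in finitely many steps.
\end{proof}

\subsection{$\mathcal C^2$-estimates}

\begin{prop}\label{prop:C2}
Let $u$ be a bounded psh function and $f$ a bounded holomorphic function on $\Omega$. Let $w$ solve $\MA(w)=|f|^2e^{-u}\mu$ with boundary values $\phi$. Then $w\in\cH$, and $dd^cw$ is bounded on each compact subset of $\Omega\setminus\{p\}$ in terms of $\|f\|_\infty$ and $\|u\|_\infty$.
\end{prop}

\begin{proof}
We have $|w-\phi_0|\le A|\rho|$ with $A$ under control. The solutions on $\{\rho<-\delta\}$ with boundary values $\phi_0$ thus converge uniformly to $w$. The estimates below are uniform when $\rho$ is replaced by $\rho+\delta$, so we may assume that $f$ and $u$ are defined near $\overline\Omega$.

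\smallskip
\noindent\emph{Step 1. Smooth approximants.}
We pull everything back to a log resolution of $p$, with exceptional divisor $\Sigma=\bigcup\{s_i=0\}$ and discrepancies $a_i>-1$. Choose hermitian metrics with $|s_i|\le1$, and $|s_i|=1$ outside a neighborhood of $\Sigma$. For a suitable choice, and suitable $b,b_i>0$, the function
\[
\sigma=b\rho+\sum b_i\log|s_i|^2
\]
is a potential off $\Sigma$ of a K\"ahler form $\beta_0$ on the resolution. Write $\mu=e^\chi\prod|s_i|^{2a_i}\beta_0^n$ with $\chi$ smooth. Let $u_\e$ be smooth psh functions decreasing to $u$ \cite{FN80}, and put
\begin{align*}
\p^+&=\chi+\log(|f|^2+\e)+\sum_{a_i>0}a_i\log(|s_i|^2+\e),\\
\p^-&=u_\e+\sum_{a_i<0}|a_i|\log(|s_i|^2+\e).
\end{align*}
Then $\p^\pm\le C$ and $dd^c\p^\pm\ge-C\beta_0$ uniformly. Consider the equation
\[
\omega^n=e^{\p^+-\p^-}\beta_0^n,\qquad \omega=\e\beta_0+dd^cw_\e,\qquad {w_\e}_{|\partial\Omega}=\phi .
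\]
The function $\phi_0+A'\rho+\eta\sum\log\frac{1+M|s_i|^2}{1+M}$ is a subsolution. Indeed, we first take $\eta\ll\e$, then $M$ so large that the inequality holds near $\Sigma$, then $A'$ large. By \cite[Theorem 1.1]{GL10} there is a solution $w_\e$, smooth up to the boundary.

Let $w'_\e$ be the solution of Theorem \ref{thm:ggz} for the same measure. The densities converge in $L^s(dV_X)$ for some $s>1$, so $w'_\e\to w$ uniformly. The comparison principle gives $w'_\e\le w_\e\le w'_\e-\e\sigma$. Hence $w_\e\to w$ off $\Sigma$, and $w_\e\ge\phi_0+A\rho$ with $A$ under control.

\smallskip
\noindent\emph{Step 2. A differential inequality.}
We compare $\omega$ with the complete metric
\[
\beta=\beta_0-dd^c\log(-\rho).
\]
In any $\beta$-unitary frame its curvature satisfies
\begin{equation}\label{eq:curv}
R_{i\bar ij\bar j}\ge-1-\delta_{ij}-C|\rho|^{1/2}.
\end{equation}
This only needs checking near $\partial\Omega$. Take coordinates at a boundary point in which $\rho$ is a positive multiple of $\mathrm{Re}\,z_n+|z'|^2+O(|z_n||z|+|z'|^3)$, and dilate by $(z',z_n)\mapsto(\delta^{1/2}z',\delta z_n)$. Near $(0,-1)$, the metric $\beta$ becomes $O(\delta^{1/2})$-close in $\mathcal C^2$ to the complex hyperbolic metric, for which $R_{i\bar ij\bar j}=-1-\delta_{ij}$.

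Let $\lambda_i$ be the eigenvalues of $\omega$ with respect to $\beta$, and $\Delta=\tr_\omega dd^c$. The Aubin-Yau inequality is
\[
\Delta\log\tr_\beta\omega\ge\frac1{\tr_\beta\omega}\Big(-\tr_\beta\Ric(\omega)+\sum_{i,j}R_{i\bar ij\bar j}\frac{\lambda_i}{\lambda_j}\Big).
\]
We treat the Ricci term as in \cite[Appendix B]{BBEGZ}. We have $\Ric(\omega)\le\theta:=C\beta_0+dd^c\p^-$ with $\theta\ge0$, and $\tr_\beta\theta\le\tr_\beta\omega\cdot\tr_\omega\theta$. Using \eqref{eq:curv},
\[
\Delta(\log\tr_\beta\omega+\p^-)\ge-(1+C|\rho|^{1/2})\tr_\omega\beta-C\tr_\omega\beta_0-\frac n{\tr_\beta\omega}.
\]
The leading term $-\tr_\omega\beta$ is exactly cancelled by $\Delta(-\log|\rho|)=\tr_\omega\beta-\tr_\omega\beta_0$. Moreover $\beta_0\le C|\rho|\beta$, and $dd^c(\sigma-|\rho|^a)\ge\frac a2|\rho|^a\beta$ off $\Sigma$. For a large uniform constant $B$, the function
\[
H=\log\frac{\tr_\beta\omega}{|\rho|}+\p^-+B(\sigma-|\rho|^a)
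\]
therefore satisfies, off $\Sigma$,
\begin{equation}\label{eq:DH}
\Delta H\ge|\rho|^a\tr_\omega\beta-\frac n{\tr_\beta\omega}.
\end{equation}

\smallskip
\noindent\emph{Step 3. The maximum principle.}
Along $\Sigma$ the function $H$ tends to $-\infty$. Near the boundary $|\rho|\beta\ge dd^c\rho+|\rho|^{-1}d\rho\wedge d^c\rho$. So the upper limit of $\tr_\beta\omega/|\rho|$ at a boundary point is at most the trace of $\omega_{|\ker\partial\rho}$ with respect to the Levi form. On $\ker\partial\rho$ we have $\omega=\e\beta_0+dd^c\phi_0+\kappa\,dd^c\rho$, where $\kappa=\lim(w_\e-\phi_0)/\rho\le A$. Thus $\limsup H\le C$ at $\partial\Omega$.

Suppose that $H$ has an interior maximum. Since $\beta^n\ge c|\rho|^{-n-1}\beta_0^n$,
\[
\tr_\omega\beta\ge(\beta^n/\omega^n)^{1/n}\ge c|\rho|^{-1-1/n}e^{\p^-/n}.
\]
At the maximum, \eqref{eq:DH} then gives $\tr_\beta\omega/|\rho|\le C|\rho|^{1/n-a}e^{-\p^-/n}$, and again $H\le C$. Hence $\tr_\beta\omega\le C|\rho|e^{-\p^--B\sigma}$ everywhere, and we let $\e\to0$.
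\end{proof}

\subsection{Regularity of solutions}

\begin{coro}\label{cor:reg}
Every solution $\f$ of $(CMA)_\gamma$ belongs to $\cH$ and satisfies Theorem A(iii). Its derivatives are bounded on each compact set avoiding $Z\cup\{p\}$, in terms of $\gamma$, $\|\f\|_\infty$ and a lower bound for $|f_{\gamma\f}|$ near that set.
\end{coro}

\begin{proof}
The first estimate of Lemma \ref{lem:int} and the mean value inequality give $F\le C|\rho|^{-n-1/2}$. Near the boundary $\MA(-|\rho|^a)\ge c|\rho|^{-n-1/2}\mu$. The comparison principle on a collar yields $\f\ge\phi_0-C|\rho|^a$. So $f_{\gamma\f}$ is bounded by Lemma \ref{lem:bdd}, and Proposition \ref{prop:C2} applies with $u=\gamma\f$.

Off $Z\cup\{p\}$, the Laplacian of $\f$ is thus locally bounded and the density is positive and H\"older continuous. The Evans-Krylov estimate in the form of \cite{Wan12} and Schauder theory give the higher order bounds. Finally $K_{\gamma\f}(p)>0$, and the formula for $\Ric(\omega)$ is the Poincar\'e-Lelong formula.
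\end{proof}

\begin{coro}\label{cor:EL}
The solutions of $(CMA)_\gamma$ are exactly the maximizers of $D_\gamma$ on $\cH$.
\end{coro}

\begin{proof}
Solutions are maximizers by Proposition \ref{prop:max} and Corollary \ref{cor:reg}. Conversely, let $u$ be a maximizer. By Lemma \ref{lem:bdd} and Proposition \ref{prop:C2}, there is a continuous $w\in\cH$ with $\MA(w)=\nu_\gamma[u]$. Concavity of $E$, \eqref{eq:dL} and \eqref{eq:J} give
\[
0\ge D_\gamma(u+s(w-u))-D_\gamma(u)\ge\frac s{n+1}I(u,w)-O(s^2).
\]
Hence $I(u,w)=0$. Off $p$ and the zeros of $f_{\gamma u}$, the form $dd^cw$ is locally bounded with determinant locally bounded below, so it locally dominates a K\"ahler form. By \eqref{eq:I}, $u-w$ is constant, and therefore zero.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

\begin{thm}\label{thm:uniq}
For every $\gamma>0$, equation $(CMA)_\gamma$ has at most one solution.
\end{thm}

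\begin{proof}
Let $\f_0,\f_1$ be solutions, with $E(\f_1)\ge E(\f_0)$, and let $\f_t$ be the geodesic joining them. By concavity $D_\gamma(\f_t)$ is constant, so each $\f_t$ is a solution by Corollary \ref{cor:EL}. Write $f$, $P$, $\nu$, $\omega$, $Z$ for the objects attached to $\f_0$, and set $\Omega^\circ=\Omega\setminus(Z\cup\{p\})$. Norms are taken in $L^2(e^{-\gamma\f_0}\mu)$.

As $t\searrow0$, the quotients $w_t=(\f_t-\f_0)/t$ decrease to a bounded function $\p$. By \eqref{eq:dL},
\[
m:=\int_\Omega\p\,d\nu=-\frac d{dt}\Big|_{t=0^+}L_\gamma(\f_t)=E(\f_1)-E(\f_0)\ge0 .
\]
It suffices to show that $\p$ is constant on $\Omega^\circ$. Indeed, convexity then gives $\f_1-\f_0\ge m$, and the boundary condition forces $m=0$. So $\f_1\ge\f_0$ and the two energies agree, which allows us to exchange $\f_0$ and $\f_1$.

\smallskip
\noindent\emph{Step 1. Equality in H\"ormander's estimate.}
By \eqref{eq:var}, $\MA(\f_t)=\nu+t\dot\nu+o(t)$ in total variation, where
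\[
\dot\nu=\gamma\Big(2\,\mathrm{Re}\frac{P(\p f)}f-\p-m\Big)\nu .
\]
By Corollary \ref{cor:reg}, $\f_t\to\f_0$ smoothly on compact subsets of $\Omega^\circ$. There the $w_t$ solve uniformly elliptic linear equations with uniformly smooth coefficients. So $w_t\to\p$ smoothly, and $\Delta\p=\dot\nu/\nu$, where $\Delta=\tr_\omega dd^c$. We divide \eqref{eq:I} by $t^2$ and use Fatou's lemma:
\[
\int_{\Omega^\circ}|\bar\partial\p|^2_\omega\,d\nu\le-\int_\Omega\p\,d\dot\nu
=\gamma\big(\|\p f\|^2+m^2-2\|P(\p f)\|^2\big).
\]
By \eqref{eq:H}, the left-hand side is at least $\gamma(\|\p f\|^2-\|P(\p f)\|^2)$. Hence $\|P(\p f)\|\le m$. As $\langle P(\p f),f\rangle=m$, we get $P(\p f)=mf$, and all these inequalities are equalities. The function $\xi=\p-m$ thus satisfies
\begin{equation}\label{eq:xi}
\xi f\perp\cO^2,\qquad\Delta\xi=-\gamma\xi,\qquad\int|\bar\partial\xi|_\omega^2\,d\nu=\gamma\int\xi^2d\nu .
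\end{equation}

\smallskip
\noindent\emph{Step 2. Varying the weight.}
Let $V$ be the $(1,0)$-gradient of $\xi$ with respect to $\omega$. Let $\chi$ be smooth and bounded, and either psh or compactly supported in $\Omega^\circ$. For small $s>0$ we apply \eqref{eq:H} to $\xi f$, with weight $\gamma\f_0+s\chi$. By \eqref{eq:xi} the projection of $\xi f$ has norm $O(s)$, so
\[
\int\xi^2e^{-s\chi}d\nu-O(s^2)\le\int|\bar\partial\xi|^2_{\gamma\omega+s\,dd^c\chi}\,e^{-s\chi}d\nu .
\]
Equality holds at $s=0$. Differentiating, with Fatou's lemma in the psh case, we find
\begin{equation}\label{eq:star}
\int\chi_{j\bar k}V^j\overline{V^k}\,d\nu\le\int\chi\,\big(\gamma^2\xi^2-\gamma|V|^2_\omega\big)\,d\nu .
\end{equation}
For compactly supported $\chi$ this is an equality, since it also holds for $-\chi$. On $\Omega^\circ$ we have $\nu=\omega^n$, $\Ric(\omega)=\gamma\omega$ and $\Delta\xi=-\gamma\xi$, so Bochner's formula reads
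\[
\nabla_j\nabla_{\bar k}\big(V^j\overline{V^k}\big)=|\bar\partial V|_\omega^2+\gamma^2\xi^2-\gamma|V|^2_\omega .
\]
Integrating by parts twice gives $\int\chi|\bar\partial V|_\omega^2d\nu=0$ for every test function $\chi$. Thus $V$ is holomorphic on $\Omega^\circ$.

\smallskip
\noindent\emph{Step 3. The vector field vanishes.}
Let $g=f\,V(z_l)$, where $z_l$ is a coordinate of $\C^N$. Taking $\chi=\rho$ in \eqref{eq:star} shows that $g\in L^2(\mu)$, so $g$ extends holomorphically to $\Omega$.

Next take $\chi=h(\rho)$, where $h$ is smooth and convex, vanishes on $(-\infty,-2\delta]$, and has slope $1$ on $[-\delta,0]$. Then $0\le\chi\le2\delta$, and \eqref{eq:star} yields
\[
\int_{\{\rho>-\delta\}}|g|^2d\mu\le C\delta\,\nu(\{\rho>-2\delta\})=o(\delta).
\]
Since $|g|^2$ is psh, the Lelong-Jensen formula gives
\[
\int_{\{\rho<-\tau\}}|g|^2(dd^c\rho)^n\le\int_{\{\rho=-\tau\}}|g|^2\,d^c\rho\wedge(dd^c\rho)^{n-1}.
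\]
Averaging over $\tau\in(0,\delta)$ and letting $\delta\to0$, we get $g=0$. Hence $V=0$, and $\p$ is constant on the connected set $\Omega^\circ$.
\end{proof}

\section{Upper bound for the exponent}\label{sec:ub}

\subsection{Test functions}

The construction refines that of \cite[Section 3]{GT23}. We need to control all holomorphic functions at once, and to keep a uniform barrier.

\begin{lem}\label{lem:test}
Assume $\gamma\ge\gamma_*$. There are $u_m\in\cH$ and $t_m\to+\infty$ such that
\[
\|u_m-\phi_0\|_\infty\le t_m,\qquad\frac{E(u_m)}{t_m}\to-\frac1{n+1},\qquad\liminf\frac{D_\gamma(u_m)}{t_m}\ge0 .
\]
Moreover $u_m\ge\phi_0+G_0$, for a fixed negative psh function $G_0$ which has a logarithmic pole at $p$, is locally bounded elsewhere, and is a multiple of $\rho$ near $\partial\Omega$.
\end{lem}

\begin{proof}
Let $v$ and $\fa_m$ be as in Theorem \ref{thm:known}(d). Fix an integer $C_1\ge1/v(\mathfrak m_p)$, so that $\mathfrak m_p^{C_1m}\subset\fa_m$. Let $h_1,\dots,h_k$ be generators of $\fa_m$ defined near $\overline\Omega$. Put
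\[
g_0=C_1\log|z|^2-C_2,\qquad g_m=\max\Big(g_0,\ \frac1m\log\sum|h_i|^2-C'_m\Big),
\]
with constants chosen so that $g_m\le-1$ on $\Omega$. Fix a small ball $B$ around $p$, and $A$ with $A\rho<g_0$ on $\partial B$. For $m\ge0$, let $G_m$ be $g_m$ on $B$ and $\max(g_m,A\rho)$ outside $B$.

For $m\ge1$ we have $G_m=\frac1m\log\sum|h_i|^2+O(1)$ near $p$. So $\MA(G_m)$ has mass $e_m=e(\fa_m)/m^n$ at $p$ \cite[Proposition 3.1]{GT23}. Fix $m$ and set $u^t=\phi_0+\max(G_m,-t)$.

On $\{G_m>-t\}$, the measures $(dd^cu^t)^j\wedge(dd^c\phi_0)^{n-j}$ agree with those of $\phi_0+G_m$. Their mass on $\{G_m\le-t\}$ therefore tends to $e_m$ if $j=n$, and to $0$ otherwise. By \eqref{eq:E} and dominated convergence,
\[
E(u^t)=-\frac{e_m}{n+1}\,t+o(t).
\]

Let $\Sigma$ be a prime divisor over $p$ computing $\lct(\fa_m)$, and $b=\mathrm{ord}_\Sigma(\fa_m)/m$. Then $A_X(\Sigma)/b=m\,\lct(\fa_m)\le A_X(v)=\alpha$. Near a general point of $\Sigma=\{y_1=0\}$ we have $G_m\le b\log|y_1|^2+C$, and the density of $\mu$ is comparable to $|y_1|^{2A_X(\Sigma)-2}$. If $h(p)=1$, then $h\equiv1$ on $\Sigma$. The mean value inequality on the discs $\{b\log|y_1|^2<-t\}$ gives
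\[
\int_\Omega|h|^2e^{-\gamma u^t}d\mu\ge c\,e^{(\gamma-\alpha)t},
\]
with $c$ independent of $h$ and $t$. Hence $L_\gamma(u^t)\ge(1-\alpha/\gamma)t-C\ge\frac t{n+1}-C$. As $e_m\to1$, we can take $u_m=u^{t_m}$ with $t_m$ large enough.
\end{proof}

\subsection{Non-existence}

\begin{thm}\label{thm:ub}
If $\gamma\ge\gamma_*$, then $(CMA)_\gamma$ has no solution.
\end{thm}

\begin{proof}
Suppose that $\f$ is a solution. Let $w_m$ be the point at time $1/t_m$ on the geodesic from $\f$ to $u_m$. Proposition \ref{prop:geod} and Lemma \ref{lem:test} give, for large $m$,
\[
\|w_m-\f\|_\infty\le2,\qquad E(w_m)\to E(\f)-\frac1{n+1},\qquad\liminf D_\gamma(w_m)\ge D_\gamma(\f).
\]
They also give $w_m\ge\phi_0+G_0+A\rho$ for a fixed $A$. A subsequence thus converges in $L^1$ to some $w\in\cH$.

Both $E$ and $L_\gamma$ are upper semicontinuous along this sequence. For $L_\gamma$ this holds because it is an infimum over $h$ of functionals to which dominated convergence applies. Therefore
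\[
D_\gamma(w)\ge D_\gamma(\f),\qquad L_\gamma(w)\ge L_\gamma(\f)+\frac1{n+1}.
\]
So $w$ is a maximizer different from $\f$. This contradicts Corollary \ref{cor:EL} and Theorem \ref{thm:uniq}.
\end{proof}

\section{The continuity method}\label{sec:cont}

\subsection{Existence}

Let $\f$ solve $(CMA)_\gamma$ and set $T=\int_\Omega(-\f)\MA(\f)$. The solution $u$ of $\MA(u)=\MA(\f)$ with zero boundary values satisfies $|u-\f|\le\sup|\phi|$. Applying Theorem \ref{thm:known}(a) to $qu/\gamma'$, we get for all $q>0$ and $\gamma'<\gamma_*$
\begin{equation}\label{eq:up}
\log\int_\Omega e^{-q\f}d\mu\le\frac{q^{n+1}}{\gamma'^{\,n}}\,\frac T{n+1}+C_{q,\gamma'},
\end{equation}
with a constant which is locally uniform in $q$.

Now take for $w$ in \eqref{eq:E} the largest element of $\cH$, which is the maximal psh extension of $\phi$. All the terms are nonpositive, and the last one gives $E(\f)\le-\frac T{n+1}+C$. Since $D_\gamma(\f)\ge D_\gamma(\phi_0)$, we obtain
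\begin{equation}\label{eq:low}
L_\gamma(\f)\ge\frac T{n+1}-C,
\end{equation}
uniformly for $\gamma$ in a compact subset of $(0,+\infty)$.

\begin{proof}[Proof of Theorem A]
By Corollary \ref{cor:reg} and Theorems \ref{thm:uniq} and \ref{thm:ub}, it remains to solve $(CMA)_{\gamma_1}$ for $\gamma_1<\gamma_*$. Let $\mathcal K\subset\mathcal C^0(\overline\Omega)$ be the closed convex set of psh functions with boundary values $\phi$. For $\gamma\in[0,\gamma_1]$ and $u\in\mathcal K$, let $\mathcal R_\gamma(u)\in\mathcal K$ solve $\MA(\cdot)=\nu_\gamma[u]$. By Lemma \ref{lem:int}, \eqref{eq:var} and Theorem \ref{thm:ggz}, the map $(\gamma,u)\mapsto\mathcal R_\gamma(u)$ is continuous and sends bounded sets to relatively compact ones. The map $\mathcal R_0$ is constant.

We claim that the fixed points $\f$ of the maps $\mathcal R_\gamma$ are uniformly bounded. By Lemma \ref{lem:int} and Theorem \ref{thm:ggz}, it is enough to bound $\int e^{-(n+3)\gamma\f}d\mu$. If $(n+3)\gamma\le\alpha/2$, this follows from Theorem \ref{thm:known}(a). Otherwise, fix $\gamma'\in(\gamma_1,\gamma_*)$. As $L_\gamma(\f)\le\frac1\gamma\log\int e^{-\gamma\f}d\mu$, estimates \eqref{eq:up} and \eqref{eq:low} give
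\[
T\le(\gamma/\gamma')^nT+C .
\]
So $T$ is bounded, and \eqref{eq:up} proves the claim. The Leray-Schauder theorem on convex sets \cite{GD03} provides a fixed point of $\mathcal R_{\gamma_1}$.
\end{proof}

\begin{proof}[Proof of Corollary C]
A solution of $(MA)_\gamma$ has the stated mean value property exactly when $K_{\gamma\f}$ is constant, and it then solves $(CMA)_\gamma$. Under the symmetry assumption, $K_{\gamma\f}$ is invariant, hence constant, whenever $\f$ is invariant. So the two equations have the same invariant solutions. Finally $\f_\gamma$ is invariant, by uniqueness.
\end{proof}

\subsection{Concentration at the threshold}

\begin{proof}[Proof of Theorem B]
Continuity of the path follows from the compactness just established and from uniqueness. Let $\gamma_j\to\gamma_*$ and $\f_j=\f_{\gamma_j}$. After extraction, $\f_j\to G$ in $L^1_{loc}$, where $G$ lies in the compact Cegrell class $\mathcal F_1(\Omega)$ of \cite[Section 1]{GT23}.

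The numbers $T_j=\int(-\f_j)\MA(\f_j)$ tend to $+\infty$. Otherwise \eqref{eq:up}, Lemma \ref{lem:int} and Theorem \ref{thm:ggz} would produce a solution of $(CMA)_{\gamma_*}$.

\smallskip
\noindent\emph{Step 1. We have $\lct_p(G)\le\alpha$.}
Fix a neighborhood $U$ of $p$, and a cut-off function $\chi$ supported in $U$ and equal to $1$ near $p$. We solve $\bar\partial u=\bar\partial\chi$ with the weight $\gamma_j\f_j+\rho+k\log|z|^2$ \cite{Dem82}, where $k$ is so large that $u(p)=0$. Testing with $h=\chi-u$ gives
\[
L_{\gamma_j}(\f_j)\le\frac1{\gamma_j}\log\int_Ue^{-\gamma_j\f_j}d\mu+C_U .
\]
The functions $\Lambda_j(q)=T_j^{-1}\log\int_Ue^{-q\f_j}d\mu$ are convex. By \eqref{eq:up} and \eqref{eq:low},
\[
\limsup\Lambda_j(q)\le Q(q):=\frac{q^{n+1}}{(n+1)\gamma_*^n},\qquad\liminf\Lambda_j(\gamma_*)\ge Q(\gamma_*).
\]
Use convexity at $q<\gamma_*<q'$, and let $q'\searrow\gamma_*$. We obtain
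\[
\liminf\Lambda_j(q)\ge Q(\gamma_*)+(q-\gamma_*)Q'(\gamma_*)=q-\alpha .
\]
Thus $\int_Ue^{-q\f_j}d\mu\to+\infty$ for every $U$ and every $q\in(\alpha,\gamma_*)$. Theorem \ref{thm:known}(b) gives $\lct_p(G)\le\alpha$.

\smallskip
\noindent\emph{Step 2. All the mass goes to $p$.}
Set $G^k=\max(G,\phi_0+kG_0)$, with $G_0$ as in Lemma \ref{lem:test}. These functions are locally bounded off $p$ and decrease to $G$. By Theorem \ref{thm:known}(c), $\lct_p(G^k)\to\lct_p(G)$ and
\[
\liminf_k\MA(G^k)(\{p\})\ge\big(\alpha/\lct_p(G)\big)^n\ge1 .
\]

Let $\chi=\max(|z|^2-C,A\rho)$, with $C$ and then $A$ large. This psh function vanishes on $\partial\Omega$, and attains its minimum only at $p$. By Stokes' theorem, $\int(-\chi)\MA(u)$ is nonincreasing in $u$. It is continuous along decreasing sequences of bounded mass. We apply this to $G\le G^k$, and to the functions $(\sup_{i\ge j}\f_i)^*\ge\f_j$, which decrease to $G$:
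\[
|\chi(p)|\,\MA(G^k)(\{p\})\le\int_\Omega(-\chi)\MA(G)\le\liminf_j\int_\Omega(-\chi)\MA(\f_j)\le|\chi(p)| .
\]
Letting $k\to+\infty$, we get $\lct_p(G)=\alpha$ and equality in the last two inequalities. All the measures have mass at most $1$, so $\MA(G)=\delta_p$ and $\MA(\f_j)\to\delta_p$.
\end{proof}

\end{document}
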